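\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\clspan}{\overline{\mathrm{span}}}
\newcommand{\dotoplus}{\mathbin{\dot{\oplus}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Extra Invariance by a Single Periodization]
{Extra Invariance of a Shift-Invariant Space\\ by a Single Periodization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C40; Secondary 42C15}
\keywords{Bracket product, extra invariance, Gramian, shift-invariant space}

\begin{abstract}
Aldroubi, Cabrelli, Heil, Kornelson, and Molter proved that a
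shift-invariant subspace of $L^2(\R)$ is $\frac1n\Z$-invariant exactly
when it is preserved by $n$ periodic frequency cutoffs.
We give a short proof that yields both implications at once from the
uniqueness theorem for Fourier series.
The same computation gives the criteria in terms of generators and
Gramians, and it applies in several variables.
\end{abstract}

\maketitle

\section{Introduction}

A closed subspace of $L^2(\R)$ that contains the integer translates of
each of its elements is called a \emph{shift-invariant space} (SIS).
Spaces of this kind are basic to sampling, approximation, and wavelet
theory. Some of them admit further translations. For example, every real
translation preserves the Paley--Wiener space, whereas only the integers
preserve the space of $L^2$ functions that are constant on each interval
$[j,j+1)$, $j\in\Z$.

The intermediate cases were described by Aldroubi, Cabrelli, Heil,
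Kornelson, and Molter \cite{ACHKM10}. Cut the frequency axis into unit
intervals and sort these into $n$ classes modulo~$n$. Their main theorem
says that a SIS is $\frac1n\Z$-invariant if and only if it is preserved by
the cutoff to each class. Their proof has two ingredients:
\begin{itemize}
\item
the description of a singly generated SIS by periodic multipliers, due to
de~Boor, DeVore, and Ron \cite[Theorem~2.14]{dBDR94}, which is applied to
$\frac1n\Z$ for one implication and to $\Z$ for the other;

\item
a lemma on the cutoff spaces, whose extra invariance is obtained by
constructing, for each class, a $\Z$-periodic multiplier that equals
$e^{-2\pi i\omega/n}$ on that class.
\end{itemize}

Anastasio, Cabrelli, and Paternostro extended the theorem to $\R^d$
\cite{ACP11} and to locally compact abelian groups \cite{ACP10} along the
same lines. They derive the multiplier description from a projection
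formula in the first case and from range functions in the second.
A version for group actions is given in \cite{CMP19}. For spaces with one
generator $\varphi$ there is also a criterion of \v{S}iki\'c and Wilson
\cite{SW11} in terms of the $n\Z$-periodization of $|\wh\varphi|^2$; see
\cite{BHM19} for its statement and for a Zak transform analogue.

In this paper we prove the theorem without either ingredient. For $f$ in
the space and $g$ in its orthogonal complement, let $H$ be the
$n\Z$-periodization of $\wh f\,\overline{\wh g}$. Invariance under
$\frac1n\Z$ says that every such $H$ vanishes on $[0,n)$. Invariance under
the $k$th cutoff says that every such $H$ vanishes on $[k,k+1)$. Since the
$n$ short intervals make up the long one, the equivalence follows.

The function $H$ is the classical \emph{bracket product}, and its use as a
test for orthogonality to a family of translates is well known; see
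\cite[Section~2]{dBDR94} and \cite[Lemma~4.4]{ACP11}. In those papers the
test is the first step toward the multiplier description. Our contribution
is the observation that one bracket tests both sides of the equivalence,
so that the later steps can be omitted.

The complete proof is in Section~\ref{sec:main}. The last two sections,
which it does not depend on, recover further results of \cite{ACHKM10} and
\cite{ACP11} from the same computation.

\section{Notation and Conventions}

For $a\in\R$, put $T_af(x)=f(x-a)$ and $e_a(\omega)=e^{-2\pi ia\omega}$.
We use the unitary Fourier transform on $L^2(\R)$ given for integrable $f$
by $\wh f(\omega)=\int f(x)\,e^{-2\pi i\omega x}\,dx$, so that
$\wh{T_af}=e_a\wh f$.

A subspace $S$ is \emph{$\frac1n\Z$-invariant} if $T_{j/n}S\subseteq S$
for every $j\in\Z$. The smallest closed $\frac1n\Z$-invariant subspace
containing a set $\Phi\subseteq L^2(\R)$ is
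$$\Sf_n(\Phi)=\clspan\{T_{j/n}\varphi:\varphi\in\Phi,\ j\in\Z\}.$$
We abbreviate $\Sf_1(\Phi)$ to $\Sf(\Phi)$ and say that $\Phi$
\emph{generates} this SIS. The symbol $\dotoplus$ stands for an orthogonal
direct sum of closed subspaces.

\section{Characterization of $\frac1n$-Invariance}\label{sec:main}

\subsection{The cutoffs}

Fix a positive integer $n$. Following \cite{ACHKM10}, for $k=0,\dots,n-1$
we define a set $B_k$ and an operator $P_k$ on $L^2(\R)$ by
$$B_k=[k,k+1)+n\Z,\qquad \wh{P_kf}=\chi_{B_k}\wh f.$$
Because the $B_k$ partition $\R$, the $P_k$ are orthogonal projections
with mutually orthogonal ranges, and their sum is the identity. As Fourier
multipliers, they commute with all translations.

\subsection{Preliminary facts}

We use the uniqueness theorem for Fourier series
\cite[Chapter~I, \S2]{Kat04}: if $I$ is an interval of length $L$ and
$H\in L^1(I)$, then $\int_I e_{j/L}\,H=0$ for all $j\in\Z$ if and only if
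$H=0$ a.e.\ on~$I$.

For $f,g\in L^2(\R)$, set
$$H_{f,g}(\omega)=\sum_{l\in\Z}\wh f(\omega+nl)\,
\overline{\wh g(\omega+nl)},\qquad \omega\in[0,n).$$
Since $\wh f\,\overline{\wh g}\in L^1(\R)$, the series converges
absolutely a.e.\ and in $L^1[0,n)$. Splitting $\R$ into the intervals
$[0,n)+nl$ therefore gives
\begin{equation}\label{fold}
\int_\R m\,\wh f\,\overline{\wh g}=\int_0^n m\,H_{f,g}
\end{equation}
for every bounded measurable function $m$ of period $n$.

\subsection{Characterization in terms of subspaces}

The following is \cite[Theorem~4.4]{ACHKM10}.

\begin{theorem}\label{main}
Let $S$ be a SIS, and put $U_k=P_k(S)$ for $k=0,\dots,n-1$.
These three conditions are equivalent.
\begin{enumerate}
\item[(a)] $S$ is $\frac1n\Z$-invariant.
\item[(b)] $S$ contains every $U_k$.
\item[(c)] $P_kf\in S$ for every $f\in S$ and every $k$.
\end{enumerate}
When they are satisfied, every $U_k$ is a $\frac1n\Z$-invariant SIS, which
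may be $\{0\}$, and
$$S=U_0\dotoplus\cdots\dotoplus U_{n-1}.$$
\end{theorem}

\begin{proof}
Both (b) and (c) say that $P_k(S)\subseteq S$ for all $k$.

\medskip
(a) $\Leftrightarrow$ (c).
Let $f,g\in L^2(\R)$ and $j\in\Z$. Plancherel's theorem and \eqref{fold},
with $m=e_{j/n}$ and with $m=\chi_{B_k}e_j$, give
$$\ip{T_{j/n}f}{g}=\int_0^n e_{j/n}\,H_{f,g},
\qquad
\ip{P_kT_jf}{g}=\int_k^{k+1}e_j\,H_{f,g}.$$
By the uniqueness theorem on $[0,n)$ and on each $[k,k+1)$,
\begin{equation}\label{key}
\begin{aligned}
g\perp T_{j/n}f\ \text{ for all } j
&\iff H_{f,g}=0\ \text{ a.e.\ on } [0,n)\\
&\iff g\perp P_kT_jf\ \text{ for all } j,k.
\end{aligned}
\end{equation}
Since $S=S^{\perp\perp}$, statement (a) says that the first condition in
\eqref{key} holds for all $f\in S$ and $g\in S^\perp$. Since also
$T_jS=S$, statement (c) says that the last condition holds for all such
$f$ and $g$. Hence (a) and (c) are equivalent.

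\medskip
Now assume (a)--(c). By (b), and because $P_k$ is the identity on its
range, $U_k=S\cap\ran P_k$. Both $S$ and $\ran P_k$ are closed and
$\frac1n\Z$-invariant, so $U_k$ is too. The $U_k$ are mutually orthogonal
subspaces of $S$, and their sum is $S$ because $f=\sum_kP_kf$.
\end{proof}

\subsection{Characterization in terms of generators}

No invariance was assumed in deriving \eqref{key}, so it also identifies
the smallest closed $\frac1n\Z$-invariant space containing a given SIS.
The criterion for generators in \cite{ACHKM10} is a consequence.

\begin{corollary}
For every $\Phi\subseteq L^2(\R)$,
$$\Sf_n(\Phi)=\Sf(P_0\Phi\cup\dots\cup P_{n-1}\Phi).$$
In particular, $\Sf(\Phi)$ is $\frac1n\Z$-invariant if and only if it
contains every $P_k\Phi$.
\end{corollary}

\begin{proof}
By \eqref{key} and the relation $P_kT_j=T_jP_k$, the two closed subspaces
have the same orthogonal complement. The second assertion follows because
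$\Sf(\Phi)$ is $\frac1n\Z$-invariant exactly when it contains
$\Sf_n(\Phi)$.
\end{proof}

\section{Finitely Generated Spaces and $\frac1n$-Invariance}

We next obtain the Gramian criterion of \cite{ACHKM10}. The proof combines
\eqref{key} with the dimension count of that paper and the usual fiberwise
projection argument, which goes back to Helson \cite{Hel64}.

The \emph{fiber} of $f$ at $\omega\in[0,1)$ is
$\tau f(\omega)=(\wh f(\omega+l))_{l\in\Z}$. The map $\tau$ is unitary
from $L^2(\R)$ onto $L^2([0,1),\ell^2(\Z))$. For a finite family $\Phi$,
let $G_\Phi(\omega)$ be the Gram matrix of the vectors
$\tau\varphi(\omega)$, $\varphi\in\Phi$. Its rank is the dimension of
their span, which we denote by $J_\Phi(\omega)$.

\begin{theorem}\label{gram}
For finite $\Phi\subseteq L^2(\R)$, these two conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Sf(\Phi)$ is $\frac1n\Z$-invariant.
\item[(b)] $\rank G_\Phi(\omega)=\sum_{k=0}^{n-1}\rank G_{P_k\Phi}(\omega)$
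for a.e.\ $\omega\in[0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
On fibers, $P_k$ keeps the entries indexed by $k+n\Z$ and sets the others
to zero. Thus the spaces $J_{P_k\Phi}(\omega)$ are mutually orthogonal,
and their sum $K(\omega)$ contains $J_\Phi(\omega)$. Statement (b) says
that $J_\Phi=K$ a.e., while (a) says that $\Sf(\Phi)=\Sf_n(\Phi)$.

For $\omega\in[0,1)$ we have
$H_{\varphi,g}(\omega+k)=\ip{\tau P_k\varphi(\omega)}{\tau g(\omega)}$
a.e. Hence \eqref{key}, together with its special case $n=1$, gives
\begin{align*}
g\perp\Sf_n(\Phi)&\iff \tau g(\omega)\perp K(\omega)\ \text{ a.e.},\\
g\perp\Sf(\Phi)&\iff \tau g(\omega)\perp J_\Phi(\omega)\ \text{ a.e.}
\end{align*}
This proves (b) $\Rightarrow$ (a).

Conversely, assume (a), and fix $\varphi\in\Phi$ and $k$. Let
$v(\omega)\in K(\omega)$ be the component of $\tau P_k\varphi(\omega)$
orthogonal to $J_\Phi(\omega)$. The Gram--Schmidt formulas show that $v$
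is measurable, and $\|v(\omega)\|\le\|\tau\varphi(\omega)\|$, so
$v=\tau g$ for some $g\in L^2(\R)$. This $g$ is orthogonal to
$\Sf(\Phi)=\Sf_n(\Phi)$. Therefore $v(\omega)\perp K(\omega)$ a.e., which
forces $v=0$. Thus $\tau P_k\varphi(\omega)\in J_\Phi(\omega)$ a.e.\ for
each of the finitely many pairs $(\varphi,k)$, and $K=J_\Phi$ a.e.
\end{proof}

\begin{remark}
If $\varphi\ne0$ has compact support, then $\wh\varphi$ is entire and so
is nonzero a.e. For $\Phi=\{\varphi\}$, condition (b) then reads $1=n$.
This recovers the fact, noted in \cite{ACHKM10}, that such a function
never generates a $\frac1n\Z$-invariant SIS with $n>1$.
\end{remark}

\section{Higher Dimensions}

The proof of Theorem~\ref{main} also gives \cite[Theorem~5.1]{ACP11}.
Let $M$ be a closed subgroup of $\R^d$ containing $\Z^d$, not necessarily
discrete, and let
$$M^*=\{\lambda\in\R^d:\lambda\cdot x\in\Z\text{ for all }x\in M\}
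\subseteq\Z^d.$$
Choose a measurable set $\Omega$ of representatives for $\R^d/\Z^d$ and a
set $N$ of representatives for $\Z^d/M^*$. The sets
$B_\sigma=\Omega+\sigma+M^*$, $\sigma\in N$, partition $\R^d$.
Define $P_\sigma$ by $\wh{P_\sigma f}=\chi_{B_\sigma}\wh f$, and write
$e_x(\omega)=e^{-2\pi ix\cdot\omega}$.

\begin{theorem}
A closed $\Z^d$-invariant subspace $S$ of $L^2(\R^d)$ is $M$-invariant if
and only if $P_\sigma(S)\subseteq S$ for all $\sigma\in N$. In that case
the spaces $P_\sigma(S)$ are closed and $M$-invariant, and $S$ is their
orthogonal direct sum.
\end{theorem}

\begin{proof}
For $f,g\in L^2(\R^d)$, let
$H=\sum_{\lambda\in M^*}(\wh f\,\overline{\wh g})(\cdot+\lambda)$.
This function is integrable on $\Omega+N$, which is a set of
representatives for $\R^d/M^*$. As before, for $x\in M$ and $j\in\Z^d$,
$$\ip{T_xf}{g}=\int_{\Omega+N}e_x\,H,
\qquad
\ip{P_\sigma T_jf}{g}=\int_{\Omega+\sigma}e_j\,H.$$
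Since $M$ is closed, the $e_x$ with $x\in M$ are all the characters of
$\R^d/M^*$ \cite[\S2.1]{Rud62}. Likewise, the $e_j$ are all the characters
of $\R^d/\Z^d$, which we identify with $\Omega+\sigma$. An integrable
function on a locally compact abelian group is zero a.e.\ if its Fourier
transform vanishes \cite[\S1.7]{Rud62}. Hence each of the two families of
inner products vanishes identically if and only if $H=0$ a.e.

Letting $f$ range over $S$ and $g$ over $S^\perp$ proves the equivalence.
The remaining assertions follow from $P_\sigma(S)=S\cap\ran P_\sigma$ and
the orthogonal expansion $f=\sum_\sigma P_\sigma f$.
\end{proof}

\end{document}
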